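\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\HH{\mbox{${\mathcal H}$\kern-5.2pt${\mathcal H}$}}
\def\al{\alpha}
\def\la{\lambda}
\def\ep{\epsilon}
\def\Ga{\Gamma}
\def\Up{\Upsilon}
\def\hW{\hat{W}}
\def\tR{\tilde{R}}
\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cO{\mathcal{O}}
\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}

\title[Semisimple representations]
{Double Affine Hecke Algebras\\
and a Short Proof of the Theorem\\
on Semisimple Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\small
\tableofcontents
}

We give a short proof of the Main Theorem of Cherednik's paper [C1]
(Theorem 6.1 there). The theorem attaches to a weight $\xi$ a quotient
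$U$ of the induced module of the double affine Hecke algebra and
provides $U$ with a basis of intertwiners. It describes the irreducible
quotients of $U$ and their invariant hermitian forms through a group
$\Ga$, the semisimple stabilizer of $\xi$. All reduced root systems,
all intermediate lattices, and all nonzero $q,t$ are allowed below.
The restriction $t\ne1$ of [C1] is removed.

One clause of the theorem is false as printed. It says that every
irreducible $X$-semisimple module with the weight $\xi$ is a quotient of
$U$, and Section 4 gives a counterexample for each root of unity $q$.
We prove this clause for all other $q$, and for $X$-unitary modules at
every $q$. The correction passes to its two consequences in [C1]: the
uniqueness of the extension of a $\Ga$-module among all semisimple
modules, and the completeness of the list of modules with invariant
forms, where semisimplicity must also be assumed. The remaining claims
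are proved with no additional hypotheses.

\vskip 0.2cm
{\it The method.}
The main difficulty is to show that $U$ is as large as claimed, since
many of the proposed basis vectors may share a weight. The usual remedy
is to define operators on a space with the expected basis and to verify
the relations of the algebra. We use a grading instead. Let $W_0$ be
generated by the reflections in those walls where the intertwiners have
poles. The induced module is graded by the cosets of $W_0$, and so is
the submodule defining $U$ (Lemma \ref{GRAD}). The proposed basis vectors
are nonzero and have distinct degrees, so they are independent.

The second difficulty is to show that the non-invertible intertwiners
vanish in an irreducible semisimple module. Counting them gives a
filtration by submodules, and irreducibility leaves room for only one
step. Thus we need no rank two classification, no verification of braid
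relations in a new module, and no analysis of minimal or nonreduced
words. The case $t=-1$ requires no separate treatment.

The outside input consists of basic facts on reflection groups and the
Demazure--Lusztig realization of the algebra. The $Y$-variant also uses
the standard automorphisms $\tau_\pm$, one of which enters its statement.

\vskip 0.2cm
{\it Earlier work.}
Our comments on [C1] refer to its arXiv text; see also the book [C2].
The intertwiners (cf.\ [C4]), the spanning argument, the rank one
obstruction of Lemma \ref{RANK}, and the formulas for the forms are taken
from there. The independence within one eigenspace is not argued in [C1],
and $t=-1$ is left to the reader. The vanishing argument in [C1] makes no
use of $q$, so it cannot be complete.

The closest detailed proofs concern other or more special settings.
Ram [R1,R2] treats affine Hecke algebras, relying on the classification
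of irreducible modules in rank two. Suzuki and Vazirani [SV] treat the
double affine algebra of $GL_n$ by means of periodic tableaux. Their
construction is carried over to graded modules at roots of unity in [BCMN].

Computing in a smash product with rational coefficients is standard
[L,GKV]. Separating $W_0$ from the full stabilizer is the idea behind
$R$-groups and Lusztig's reduction theorems [L], of which our grading is
an elementary relative; see [H] for submodules of principal series in
the Kac--Moody case. Describing submodules by the walls crossed goes back
to Rodier [Ro]. The number of crossings is akin to the degree in
quiver Hecke algebras [KL,Rq].

\vskip 0.2cm
{\it Plan of the paper.}
Section 1 fixes the combinatorial notation. Section 2 introduces the
intertwiners and the grading. The theorem is stated and proved in
Section 3, and the counterexamples are in Section 4.

\vskip 0.2cm
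\section{Affine Weyl groups}

We follow [C1], dropping the superscript $\flat$ and the accents on affine
roots and group elements. Take a reduced irreducible root system
$R\subset\R^n$ with Weyl group $W$, and a lattice $B$ between its root
lattice $Q$ and its weight lattice. The numbers
$\nu_\beta=(\beta,\beta)/2$ are normalized to be $1$ for short $\beta\in R$.
Let $[b,j]$ denote the affine function $z\mapsto(z,b)+j$. The affine root
system is $\tR=\{[\beta,\nu_\beta j]\mid\beta\in R,\ j\in\Z\}$. Its simple
roots are those of $R$, denoted $\al_1,\ldots,\al_n$, and
$\al_0=[-\vartheta,1]$ for the highest short root $\vartheta$.

The group $\hW=W\ltimes B$ acts on $\R^n$ and therefore on affine
functions. It is generated by the simple reflections $s_0,\ldots,s_n$ and
the group $\Pi$ of elements of length zero, which permutes the simple
roots. For $\la(w)=\tR_+\cap w^{-1}(\tR_-)$ and $\pi\in\Pi$, one has
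\begin{align}
\la(\pi w)=\la(w),\quad
\la(s_iw)=\la(w)\sqcup\{w^{-1}(\al_i)\}\ \hbox{ if }\ w^{-1}(\al_i)>0.
\label{lam}
\end{align}
The last inequality is equivalent to $l(s_iw)>l(w)$. See [B].

\vskip 0.2cm
{\it Weights.}
Choose an integer $m>0$ with $m(B,B)\subset\Z$. The ground field $F$ has
characteristic zero and contains nonzero elements $q^{1/(2m)}$ and
$t_\al^{1/2}$, the latter depending only on the length of the root $\al$.
We write $t_i=t_{\al_i}$. Let $F[X]$ be the group algebra of $B$, with basis
$\{X_b\}$, and $F(X)$ its field of fractions. Put $X_{[b,j]}=q^jX_b$ and
$w(X_{[b,j]})=X_{w([b,j])}$.

A {\it weight} $\xi$ is an algebra homomorphism $F[X]\to F$, written
$f\mapsto f(\xi)$; this value is $f(q^\xi)$ in [C1]. The weights $w\xi$ and
$-\xi$ are given by $f(w\xi)=(w^{-1}f)(\xi)$ and $X_b(-\xi)=X_b(\xi)^{-1}$.
Let $\hW[\xi]$ be the stabilizer of $\xi$. If $q$ is not a root of unity,
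it contains no nontrivial translations and hence is finite.

\vskip 0.2cm
{\it Ranges.}
Consider the two disjoint sets
\begin{align*}
R_0[\xi]&=\{\al\in\tR\mid t_\al\ne1,\ X_\al(\xi)=1\},\\
R_*[\xi]&=\{\al\in\tR\mid t_\al\ne1,\ X_\al(\xi)=t_\al^{\pm1}\}.
\end{align*}
Both are stable under $\al\mapsto-\al$. The {\it zero range} and the
{\it semisimple range} are
$$
\Up_\ep[\xi]=\{w\in\hW\mid\la(w)\cap R_\ep[\xi]=\emptyset\},\quad \ep=0,*.
$$
They are the ranges of [C1] unless some $t_\al$ is $1$; that case is compared
at the end of Section 3. An element $w$ lies in $\Up_\ep[\xi]$ exactly when
the bijection $w:R_\ep[\xi]\to R_\ep[w\xi]$ preserves signs. So, for such $w$,
\begin{align}
uw\in\Up_\ep[\xi]\ \Leftrightarrow\ u\in\Up_\ep[w\xi].
\label{comp}
\end{align}
In particular, $w^{-1}\in\Up_\ep[w\xi]$, and $s_iw$ leaves $\Up_\ep[\xi]$ if and
only if $\al_i\in R_\ep[w\xi]$. If also $w'\in\Up_\ep[\xi]$ and $w'\xi=w\xi$, then
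$w^{-1}w'\in\Up_\ep[\xi]$.

From now on $\xi$ is fixed, and we omit it from $R_\ep[\xi]$ and $\Up_\ep[\xi]$.
By (\ref{comp}), the {\it semisimple stabilizer} $\Ga=\hW[\xi]\cap\Up_*$ is a
group, and the fibers of $w\mapsto w\xi$ on $\Up_*$ are cosets $w\Ga$. The
{\it boundary} $\ddot\Up_*$ consists of the elements $s_iw\notin\Up_*$ with
$w\in\Up_*$; here $l(s_iw)>l(w)$ by (\ref{lam}). As $R_0\cap R_*=\emptyset$,
the inclusion $\Up_*\subset\Up_0$ implies $\ddot\Up_*\subset\Up_0$.

\begin{lemma}\label{COSET}
Let $W_0$ be generated by the reflections $s_\al$, $\al\in R_0$. Distinct
elements of $\Up_0$ lie in distinct cosets $wW_0$.
\end{lemma}

{\it Proof.}
Since $s_\al(X_b)/X_b$ is a power of $X_\al$, the group $W_0$ fixes $\xi$ and
preserves $R_0$. If $w,wu\in\Up_0$ and $u\in W_0$, then $u\in\Up_0$. So $u$
preserves the chamber where all $\al\in R_0\cap\tR_+$ are positive. A discrete
reflection group acts simply transitively on its chambers
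([B], Ch.~V, \S3.2, Theorem 1). Hence $u=1$.
\qed

\vskip 0.2cm
\section{Double Hecke algebras}

For $\al\in\tR$, set
$$
c_\al=\frac{t_\al^{1/2}-t_\al^{-1/2}}{X_\al-1},\qquad
\phi_\al=t_\al^{1/2}+c_\al=\frac{t_\al^{-1/2}-t_\al^{1/2}X_\al}{1-X_\al}.
$$
These functions are regular at $\xi$ unless $\al\in R_0$. The product
$\phi_\al\phi_{-\al}$ vanishes at $\xi$ exactly for $\al\in R_*$.

Let $\cH_Y$ be the Hecke algebra of $\hW$, with generators
$T_0,\ldots,T_n,\Pi$, quadratic relations
$T_i-T_i^{-1}=t_i^{1/2}-t_i^{-1/2}$, and basis $\{T_w\}$. The double affine
Hecke algebra $\HH$ is generated by $\cH_Y$ and $F[X]$, subject to
\begin{align}
\pi f=\pi(f)\pi,\quad T_if-s_i(f)T_i=c_{\al_i}(s_i(f)-f),\quad f\in F[X].
\label{cross}
\end{align}
Let $\cA=\bigoplus_{w\in\hW}S_wF(X)$ be the smash product:
$S_uS_w=S_{uw}$ and $S_wf=w(f)S_w$. We abbreviate $S_{s_i}$ to $S_i$.

The Demazure--Lusztig realization ([M], Section 4.3) states that
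$$
T_i\mapsto\phi_{\al_i}S_i-c_{\al_i},\qquad\pi\mapsto S_\pi,\qquad f\mapsto f
$$
defines a homomorphism $\HH\to\cA$. The identities involved have only the
denominators $X_\al-1$, so they hold for all nonzero $q,t$ (cf.\ [DEZ] for
$q=1$). The image of $T_w$ involves $S_w$ and otherwise only shorter
elements. These images are therefore independent over $F(X)$, and we may
regard $\HH=\bigoplus_wT_wF[X]$ as a subalgebra of $\cA$.

\vskip 0.2cm
{\bf Intertwining operators.}
Define the following elements of $\cA$:
$$
\Phi_w=S_w\prod_{\al\in\la(w)}\phi_{-\al},\qquad
\mu_w=\prod_{\al\in\la(w)}\frac{\phi_\al}{\phi_{-\al}},\qquad
G_w=S_w\mu_w^{-1}.
$$
Then $\Phi_i=\Phi_{s_i}$ equals $T_i+c_{\al_i}$, and $\pi\Phi_w=\Phi_{\pi w}$.
For $\al=w^{-1}(\al_i)$, formula (\ref{lam}) gives
\begin{align}
\Phi_i\Phi_w=\Phi_{s_iw}\ \hbox{ if }\al>0,\qquad
\Phi_i\Phi_w=\Phi_{s_iw}\,\phi_\al\phi_{-\al}\ \hbox{ if }\al<0.
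\label{phiphi}
\end{align}
For either sign, $\mu_{s_iw}=\mu_w\phi_\al/\phi_{-\al}$. Iterating,
\begin{align}
\mu_{uw}=w^{-1}(\mu_u)\,\mu_w.
\label{cocycle}
\end{align}
So $\Phi_w,S_w,G_w$ are the products of simple intertwiners used in [C1].

\vskip 0.2cm
{\it Action on eigenvectors.}
Let $V$ be an $\HH$-module and $V(\eta)$ its $F[X]$-eigenspace of weight $\eta$.
Let $\cO_\eta\subset F(X)$ be the local ring at $\eta$, and
$$
\HH_\eta=\HH\,\cO_\eta=\bigoplus_wT_w\cO_\eta=\HH\otimes_{F[X]}\cO_\eta.
$$
For $e\in V(\eta)$, the rule $(hf)e=f(\eta)he$, where $h\in\HH$ and
$f\in\cO_\eta$, defines an $\HH$-linear map $\HH_\eta\to V$. Explicitly,
$x=\sum T_wf_w$ acts as $x(\eta)=\sum f_w(\eta)T_w\in\cH_Y$. If
$x\in\HH_\eta\cap S_wF(X)$, then $fx=x\,w^{-1}(f)$ for all $f$. Consequently,
\begin{align}
xe\in V(w\eta),\quad yx\in\HH_\eta,\quad (yx)e=y(xe)
\quad\hbox{for }\ y\in\HH_{w\eta}.
\label{rule}
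\end{align}

We have $\Phi_i\in\HH_\eta$ when $\al_i\notin R_0[\eta]$. By induction on the
length, $\Phi_w\in\HH_\xi$ for $w\in\Up_0$. If $w\in\Up_0\cap\Up_*$, then
$\phi_{\pm\al}$ are units of $\cO_\xi$ for $\al\in\la(w)$. In this case
\begin{align}
\Phi_w,\,S_w,\,G_w:\ V(\xi)\to V(w\xi)\quad
\hbox{are proportional isomorphisms,}
\label{iso}
\end{align}
because $S_{w^{-1}}$ inverts $S_w$ by (\ref{comp}) and (\ref{rule}).

A module is {\it $X$-semisimple} if it is the sum of its eigenspaces over an
algebraic closure of $F$.

\begin{lemma}\label{RANK}
If $V$ is $X$-semisimple and $\al_i\in R_0[\eta]$, then $V(\eta)=0$.
\end{lemma}

{\it Proof.}
Apply (\ref{cross}) with $f=X_{\al_i}^{-1}$ to $e\in V(\eta)$:
$$
(1-X_{\al_i})T_ie=2(t_i^{1/2}-t_i^{-1/2})e.
$$
So $e$ is in both the image and the kernel of the semisimple operator
$1-X_{\al_i}$.
\qed

\vskip 0.2cm
Thus, if $V$ is the sum of its eigenspaces, $c_{\al_i}$ acts on all of $V$, by
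a scalar on each eigenspace, and $\Phi_i=T_i+c_{\al_i}$ is an operator on $V$.
We may then use the $\Phi_i$ in place of the $T_i$ to recognize submodules and
homomorphisms.

\vskip 0.2cm
{\bf The grading.}
For a coset $C\in\hW/W_0$, put $\cA_C=\bigoplus_{u\in C}S_uF(X)$. Then
$\cA=\bigoplus_C\cA_C$. The elements of the summands are called
{\it homogeneous}.

\begin{lemma}\label{GRAD}
If $x\in\cA$ is homogeneous, then the bimodule $N=\HH\,x\,\cO_\xi$ is spanned
by homogeneous elements.
\end{lemma}

{\it Proof.}
Let $N'$ be the span of the homogeneous elements of $N$. It contains $x$ and
is stable under $\cO_\xi$ on the right and under $F[X]$ and $\Pi$ on the left.
It remains to show that $T_iy\in N'$ for $y\in N\cap\cA_C$. If $s_iC=C$ or
$t_i=1$, then $T_iy$ is homogeneous.

Otherwise, let $z=X_{\al_i}-1$. For $u\in C$, the root $u^{-1}(\al_i)$ is not
in $R_0$, since $u^{-1}s_iu\notin W_0$. So $zS_u=S_uz_u$, where $z_u=u^{-1}(z)$
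is a unit of $\cO_\xi$. Write $\prod_u(Z-z_u)=\sum_jp_jZ^j$, the product being
over the finitely many $u$ occurring in $y$. Then $\sum_jz^jy\,p_j=0$ and
$p_0$ is a unit, whence
$$
z^{-1}y=-\sum_{j\ge1}z^{j-1}y\,p_jp_0^{-1}\in N.
$$
So the homogeneous elements $c_{\al_i}y$ and $\Phi_iy=T_iy+c_{\al_i}y$ lie in
$N$. Their difference is $T_iy$.
\qed

\vskip 0.2cm
\section{Semisimple representations}

The {\it induced module} $\cI=\cI_X[\xi]$ is generated by a vector $v$ with
the defining relations $fv=f(\xi)v$, $f\in F[X]$. Thus
$\cI=\HH_\xi/\HH\,\mathfrak m$ for the maximal ideal $\mathfrak m\subset\cO_\xi$.
Its quotients are the modules with a cyclic vector of weight $\xi$. We keep
the letter $v$ for the generator of each of them.

If $\Up_*\subset\Up_0$, let $\cJ$ be the submodule generated by the
eigenvectors $\Phi_wv$, $w\in\ddot\Up_*$. Under the identification
$\cI\cong\cH_Y$, it is the left ideal $\sum\cH_Y\Phi_w(\xi)$ of [C1].

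\vskip 0.2cm
{\it Invariant forms.}
Whenever forms are mentioned, $F$ carries an involution $*$ inverting
$q^{1/(2m)}$, all $t_\al^{1/2}$, and all $X_b(\xi)$. For $\eta\in\hW\xi$, it then
inverts $X_b(\eta)$ and fixes those values $\phi_\al(\eta)$ which are defined.
A {\it hermitian} form is linear in the first argument and satisfies
$(e,e')=(e',e)^*$. It is {\it invariant} if the operators $X_b,T_i,\pi$ preserve
it. Equivalently, $(he,e')=(e,h^\star e')$ for the anti-involution $\star$ which
extends $*$ and inverts these generators. A module with a nondegenerate
invariant hermitian form is {\it pseudo-unitary}. It is {\it $X$-unitary} if,
moreover, it is $X$-semisimple and $(e,e)\ne0$ for all eigenvectors $e\ne0$.

Suppose that $V=\bigoplus_{\eta\in\hW\xi}V(\eta)$. The $X_b$ preserve a form
exactly when the eigenspaces are orthogonal. In that case $\phi_{\al_i}$ is
self-adjoint. Since $T_i^{\pm1}=\Phi_i-\phi_{\al_i}+t_i^{\pm1/2}$, we then have
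\begin{align}
T_i\hbox{ preserves the form}\ \Leftrightarrow\ \Phi_i\hbox{ is self-adjoint}.
\label{adj}
\end{align}

\vskip 0.2cm
{\it Automorphisms.}
Let $Y_b\in\cH_Y$ be the commuting elements such that $Y_{b+b'}=Y_bY_{b'}$ and
$Y_b=T_b$ for dominant $b$. Only part v) below uses the standard $F$-linear
automorphisms $\tau_\pm$ of $\HH$. They commute with $\star$, the automorphism
$\tau_-$ fixes $\cH_Y$ pointwise, and
$\tau_-^{-1}\tau_+\tau_-^{-1}(X_b)=Y_b^{-1}$. See [C3] and [C2], Section 3.2.

\vskip 0.2cm
{\bf Main Theorem.}
Parts i)--iv) are numbered as in [C1]. The $Y$-variants are collected in v).

\begin{theorem}\label{MAIN}
i) The module $\cI$ has a nonzero $X$-semisimple quotient if and only if
\begin{align}
\Up_*\subset\Up_0\quad\hbox{and}\quad\cJ\ne\cI.
\label{uniset}
\end{align}
In this case, the vectors $\Phi_wv$, $w\in\Up_*$, form a basis of $U=\cI/\cJ$
and have the weights $w\xi$. An irreducible $X$-semisimple quotient $V$ of $\cI$
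is a quotient of $U$ under either of the following assumptions:

(a) $\Ga$ has finite index in $\hW[\xi]$, as it does when $q$ is not a root of
unity;

(b) $V$ is $X$-unitary.

\noindent
In ii)--iv), assume (\ref{uniset}) and let $V$ be a quotient of $U$.

ii) For $w\in\Up_*$, each of $\Phi_w,S_w,G_w$ defines an isomorphism
$V(\xi)\to V(w\xi)$. The group $\Ga$ acts on $V(\xi)$ by $g\mapsto S_g$, and $V$
is irreducible if and only if this $\Ga$-module is. Every irreducible
$\Ga$-module occurs as $V(\xi)$ for exactly one $V$ up to isomorphism. Under
(a), the uniqueness holds among all irreducible $X$-semisimple quotients of
$\cI$. The same is true for $g\mapsto G_g$.

iii) For $w\in\Up_*$, the value $\mu_\bullet(w)=\mu_w(\xi)$ is defined and
nonzero, and $\mu_\bullet(wg)=\mu_\bullet(w)\mu_\bullet(g)$ for $g\in\Ga$. The
module $V$ is pseudo-unitary if and only if $V(\xi)$ has a nondegenerate
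hermitian form such that
\begin{align}
(S_ge,S_ge')=\mu_\bullet(g)\,(e,e')\quad\hbox{for }\ g\in\Ga.
\label{gaform}
\end{align}

iv) Such a form has a unique invariant extension to $V$. For $u,w\in\Up_*$
and $e,e'\in V(\xi)$,
\begin{align}
(S_ue,S_we')&=\mu_\bullet(u)\,(e,S_{u^{-1}w}e'),\label{formula}\\
(G_ue,G_we')&=\mu_\bullet(u)^{-1}(e,G_{u^{-1}w}e')\notag
\end{align}
if $u^{-1}w\in\Ga$; otherwise both products are zero. If $(e,e)\ne0$ for all
nonzero $e\in V(\xi)$, then $V$ is $X$-unitary. This construction yields all
irreducible $X$-unitary quotients of $\cI$ and, under (a), all irreducible
$X$-semisimple pseudo-unitary ones.

v) The above holds with $Y$ in place of $X$ for the module $\cI_Y[\xi]$ induced
from $Y_b\mapsto X_b(\xi)$. Here the ranges, $\Ga$, and $\mu_\bullet$ are those of
$-\xi$. Each $x=\Phi_w,S_w,G_w$ is replaced by $\tau_+(x(-\xi))$, which takes
the $Y$-weight $\xi$ to $-w(-\xi)$.
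\end{theorem}

{\it Proof.}
i) Put $d(w)=|\la(w)\cap R_*|$, so that $d=0$ exactly on $\Up_*$. For
$w\in\Up_0$, let $e_w=\Phi_wv$, in any quotient of $\cI$. This vector has weight
$w\xi$, and $\pi e_w=e_{\pi w}$. If also $s_iw\in\Up_0$ and $\al=w^{-1}(\al_i)$,
then (\ref{phiphi}) gives
\begin{align}
T_ie_w+c_\al(\xi)e_w=\Phi_ie_w\in Fe_{s_iw}.
\label{step}
\end{align}
If $\al\notin R_*$, then $d(s_iw)=d(w)$. If $\al\in R_*$, then either $\al>0$ and
$d(s_iw)=d(w)+1$, or $\al<0$ and $\Phi_ie_w=0$.

Let $\Sigma$ be the set of $w\in\Up_0$ such that $s_iw\notin\Up_0$ for some $i$,
and let $M=\cI/\sum_{w\in\Sigma}\HH e_w$. By Lemma \ref{RANK}, every
$X$-semisimple quotient of $\cI$ is a quotient of $M$. Let $M_r\subset M$ be the
span of the $e_w$ with $d(w)\ge r$. Formula (\ref{step}) applies to every nonzero
$e_w\in M$ and every $i$. Hence the $M_r$ are submodules, $M_0=M$, and
\begin{align}
\Phi_iM_r(\eta)\subset M_{r+1}\quad\hbox{whenever }\ \al_i\in R_*[\eta].
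\label{raise}
\end{align}

{\it The nonzero $e_w$ form a basis of $M$.} Indeed, the kernel of
$\HH_\xi\to M$ is $\HH\,\mathfrak m+\sum_{w\in\Sigma}\HH\,\Phi_w\cO_\xi$. By Lemma
\ref{GRAD}, it contains the homogeneous components of each of its elements. By
Lemma \ref{COSET}, the components of $\sum_{w\in\Up_0}a_w\Phi_w$, $a_w\in F$, are
its individual terms. So $\sum a_we_w=0$ forces $a_we_w=0$ for every $w$.

Suppose that $\cI$ has a nonzero $X$-semisimple quotient, so $M\ne0$. For
$w\in\Up_*\cap\Up_0$, we have $e_w\ne0$ in $M$ by (\ref{iso}), and therefore all
$s_iw$ lie in $\Up_0$. Induction on the length gives $\Up_*\subset\Up_0$. The
module $M/M_1$ has the basis $\{e_w,\ w\in\Up_*\}$ and is a quotient of
$\cI/\cJ$. This proves (\ref{uniset}).

Conversely, assume (\ref{uniset}). By (\ref{step}), the $e_w$ with $w\in\Up_*$
span a submodule of $U$, which must be $U$. So $U$ is a nonzero $X$-semisimple
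quotient, and the previous paragraph applies. The map $U\to M/M_1$ takes our
spanning family to a basis. Hence this family is a basis and $U=M/M_1$.

By (\ref{raise}), every quotient $V$ of $U$ satisfies
\begin{align}
\Phi_iV(\eta)=0\quad\hbox{whenever }\ \al_i\in R_*[\eta].
\label{vanish}
\end{align}
In turn, a quotient of $M$ satisfying (\ref{vanish}) is a quotient of $U$,
because $e_{s_iw}=\Phi_ie_w=0$ there for $w\in\Up_*$, $s_iw\notin\Up_*$. So it
remains to check (\ref{vanish}) for an irreducible quotient $V$ of $M$ under
(a) or (b).

Assume (a), and let $V_r$ be the image of $M_r$. The group $\Ga$ permutes
$R_*\cap\tR_+$, so $d$ is constant on the cosets $w\Ga$ and bounded on
$\hW[\xi]$. Hence $V_r(\xi)=0$ for large $r$. By irreducibility, $V_r=V$ and
$V_{r+1}=0$ for some $r$. Now (\ref{raise}) becomes (\ref{vanish}).

Assume (b), and let $e\in V(\eta)$, $\al_i\in R_*[\eta]$. The function
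$\Phi_i^2=\phi_{\al_i}\phi_{-\al_i}$ vanishes at $\eta$. By (\ref{adj}),
$(\Phi_ie,\Phi_ie)=(\Phi_i^2e,e)=0$. As $\Phi_ie\in V(s_i\eta)$, it is zero.

\vskip 0.2cm
ii) The isomorphisms and the action of $\Ga$ come from (\ref{iso}) and
(\ref{rule}). For $e\in V(\xi)$ and $w\in\Up_*$, we have $\pi S_we=S_{\pi w}e$
and, using (\ref{vanish}),
\begin{align}
\Phi_iS_we=
\begin{cases}
\phi_{-\al_i}(w\xi)\,S_{s_iw}e&\hbox{if }s_iw\in\Up_*,\\
0&\hbox{otherwise}.
\end{cases}
\label{action}
\end{align}
So, for a $\Ga$-submodule $E\subset V(\xi)$, the sum $\sum_{w\in\Up_*}S_wE$ is an
$\HH$-submodule, and its $\xi$-eigenspace is $E$. Every submodule $N\subset V$ has
this form, since it is the sum of the spaces $N(w\xi)=S_wN(\xi)$. This bijection
gives the irreducibility criterion. It gives the existence too, because $U(\xi)$
is the regular representation of $\Ga$ by i).

An isomorphism of $\Ga$-modules $f:V(\xi)\to V'(\xi)$ extends by
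$S_we\mapsto S_wf(e)$. The extension is well defined, since $w\xi$ determines
$w\Ga$, and it is $\HH$-linear by (\ref{action}). This is the uniqueness; its
stronger form follows from i). Finally, $G_g=\mu_\bullet(g)^{-1}S_g$ on $V(\xi)$,
which is a twist by a character of $\Ga$ in view of (\ref{cocycle}).

\vskip 0.2cm
iii), iv) For $w\in\Up_*\subset\Up_0$, the function $\mu_w$ is a unit of
$\cO_\xi$, and its value is fixed by $*$. The product formula is (\ref{cocycle})
evaluated at $\xi$.

Take a hermitian form on $V$ with orthogonal eigenspaces. It amounts to the
family of forms
$$
\langle e,e'\rangle_w=\mu_\bullet(w)^{-1}(S_we,S_we'),\qquad w\in\Up_*,
$$
on $V(\xi)$. It is preserved by $\pi$ if and only if
$\langle\,,\rangle_{\pi w}=\langle\,,\rangle_w$ for all $w$. The self-adjointness
of $\Phi_i$ is a condition on the pairs $V(w\xi),V(s_iw\xi)$. If
$s_iw\notin\Up_*$, it is vacuous, since $\Phi_i$ vanishes on both spaces.
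Otherwise, by (\ref{action}), it reads
$$
\phi_{-\al_i}(w\xi)\,(S_{s_iw}e,S_{s_iw}e')=\phi_{\al_i}(w\xi)\,(S_we,S_we'),
$$
that is, $\langle\,,\rangle_{s_iw}=\langle\,,\rangle_w$. A reduced decomposition
joins any $w\in\Up_*$ to $1$ inside $\Up_*$. By (\ref{adj}), the form is therefore
invariant if and only if
\begin{align}
(S_we,S_we')=\mu_\bullet(w)\,(e,e')\quad\hbox{for }\ w\in\Up_*,\ e,e'\in V(\xi).
\label{inv}
\end{align}

This yields the necessity of (\ref{gaform}) and the uniqueness of the extension.
Writing $S_w=S_uS_{u^{-1}w}$, we also get (\ref{formula}). Conversely, given
(\ref{gaform}), take (\ref{inv}) as the definition of the form on $V(w\xi)$.
By the product formula, replacing $w$ by $wg$, $g\in\Ga$, gives the same form.
The form on each eigenspace is a nonzero multiple of a copy of the one on
$V(\xi)$. So it is nondegenerate, or anisotropic, exactly when the latter is.
The last claim of iv) now follows from i).

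\vskip 0.2cm
v) The automorphism $\tau_+\tau_-^{-1}$ commutes with $\star$, agrees with
$\tau_+$ on $\cH_Y$, and sends $X_b$ to $\tau_-(Y_b^{-1})=Y_b^{-1}$. The pullback
of $\cI_Y[\xi]$ along it is $\cI_X[-\xi]$. Apply i)--iv) to this module.
\qed

\vskip 0.2cm
{\it Comment on the conventions.}
In v), the passage to $-\xi$ has been made explicit throughout. This is how
the $Y$-variant is applied in Section 8 of [C1].

The ranges of [C1] also avoid the roots with $t_\al=1=X_\al(\xi)$. Nothing is
lost by ignoring these roots. Indeed, suppose that (\ref{uniset}) holds for the
ranges of [C1]. If $w$ is in that semisimple range and $s_iw$ is not, then
$t_i\ne1$; otherwise $\Phi_{s_iw}v=T_i\Phi_wv$ would generate $\cI$ by
(\ref{iso}). By induction on the length, the two semisimple ranges coincide.
So do $\cJ$ and $\Ga$, and (\ref{uniset}) holds in our sense.

\vskip 0.2cm
\section{Roots of unity}

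Here we show that the corrections named in the introduction are needed. Let
$R=A_1$, $B=Q$, $F=\C$, and $X=X_{\al_1}$, so that $X_{\al_0}=qX^{-1}$. A weight
is identified with its value $x$ on $X$. Then $s_1x=x^{-1}$ and $s_0x=q^2x^{-1}$.

\vskip 0.2cm
{\it A semisimple module which is not a quotient of $U$.}
Let $q$ be any root of unity, let $t$ have infinite order, and take
$\xi=t^{-1}$. The orbit $\{t^{\pm1}q^{2j}\}$ is finite, and no $c_\al$ has a pole
on it. So $\HH\subset\cA$ acts on the space $V$ of functions on this orbit. The
characteristic functions $\chi_x$ are eigenvectors of distinct weights, and
$$
\Phi_i\chi_x=\phi_{-\al_i}(x)\,\chi_{s_ix}.
$$
The coefficient vanishes only if $X_{\al_i}(x)=t$. Hence it is nonzero along all
arrows
$$
t^{-1}q^{2j}\ \stackrel{s_1}{\longrightarrow}\ tq^{-2j}\
\stackrel{s_0}{\longrightarrow}\ t^{-1}q^{2j+2}.
$$
These arrows form a single cycle through the orbit. Thus $V$ is an irreducible
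$X$-semisimple quotient of $\cI$, and (\ref{uniset}) holds. However,
$\al_1\in R_*$ and $\Phi_1\chi_\xi\ne0$. By (\ref{vanish}), $V$ is not a quotient
of $U$. The one-dimensional $\Ga$-module $V(\xi)$ also extends to a quotient of
$U$, so it has two non-isomorphic irreducible semisimple extensions.

\vskip 0.2cm
{\it Indefinite forms.}
Let $q=1$ and $t^{1/2}=\mathrm i=\sqrt{-1}$, with complex conjugation as $*$.
It suffices to impose (\ref{cross}) for $f=X_{\al_i}^{-1}$. The defining
relations then say that $(Z-\mathrm i)^2=0$ for
$Z=T_0,\,T_1,\,-XT_1,\,-X^{-1}T_0$. They hold for
$$
T_1=\mathrm i\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
T_0=\mathrm i\begin{pmatrix}1&0\\4&1\end{pmatrix},\qquad
X=-1\ \hbox{ or }\ X=-T_0T_1^{-1}.
$$
Both modules are irreducible, as $T_0$ and $T_1$ have no common eigenvector.
Both are pseudo-unitary for the form $\mathrm i(x_1\bar y_2-x_2\bar y_1)$, which
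is preserved by $SL_2(\R)$. The first is $X$-semisimple, but $\Up_*=\{1\}$ for
its weight, so $U$ is one-dimensional. In the second, $X$ is a nontrivial
unipotent matrix. Neither is a quotient of any $U$. So ``$X$-unitary'' cannot
be weakened to ``pseudo-unitary'' in the last claim of iv).

\begin{thebibliography}{BCMN}

\bibitem[BCMN]{BCMN}
{L.~Bittmann}, {A.~Chandler}, {A.~Mellit}, and {C.~Novarini},
{\it Type $A$ DAHA and doubly periodic tableaux}, arXiv:2110.03258.

\bibitem[B]{B}
{N.~Bourbaki},
{\it Groupes et alg\`ebres de Lie}, Ch. 4--6, Hermann, Paris (1968).

\bibitem[C1]{C1}
{I.~Cherednik},
{\it Double affine Hecke algebras and difference Fourier transforms},
Invent. Math. 152 (2003), 213--303; arXiv:math/0110024.

\bibitem[C2]{C2}
\bysame,
{\it Double affine Hecke algebras},
London Math. Soc. Lecture Note Series 319, Cambridge University Press (2005).

\bibitem[C3]{C3}
\bysame,
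{\it Nonsymmetric Macdonald polynomials}, IMRN (1995), no.~10, 483--515.

\bibitem[C4]{C4}
\bysame,
{\it Intertwining operators of double affine Hecke algebras},
Selecta Math. (N.S.) 3 (1997), 459--495.

\bibitem[DEZ]{DEZ}
{J.F.~van Diejen}, {E.~Emsiz}, and {I.N.~Zurri\'an},
{\it On the basic representation of the double affine Hecke algebra at
critical level}, arXiv:2412.09397.

\bibitem[GKV]{GKV}
{V.~Ginzburg}, {M.~Kapranov}, and {E.~Vasserot},
{\it Residue construction of Hecke algebras}, Adv. Math. 128 (1997), 1--19.

\bibitem[H]{H}
{A.~H\'ebert},
{\it Decompositions of principal series representations of Iwahori--Hecke
algebras for Kac--Moody groups over local fields}, arXiv:2003.00765.

\bibitem[KL]{KL}
{M.~Khovanov} and {A.~Lauda},
{\it A diagrammatic approach to categorification of quantum groups I},
Represent. Theory 13 (2009), 309--347.

\bibitem[L]{L}
{G.~Lusztig},
{\it Affine Hecke algebras and their graded version},
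J. Amer. Math. Soc. 2 (1989), 599--635.

\bibitem[M]{M}
{I.G.~Macdonald},
{\it Affine Hecke algebras and orthogonal polynomials},
Cambridge Tracts in Math. 157, Cambridge University Press (2003).

\bibitem[R1]{R1}
{A.~Ram},
{\it Calibrated representations of affine Hecke algebras},
arXiv:math/0401323.

\bibitem[R2]{R2}
\bysame,
{\it Affine Hecke algebras and generalized standard Young tableaux},
J. Algebra 260 (2003), 367--415.

\bibitem[Ro]{Ro}
{F.~Rodier},
{\it D\'ecomposition de la s\'erie principale des groupes r\'eductifs
$p$-adiques}, Lecture Notes in Math. 880 (1981), 408--424.

\bibitem[Rq]{Rq}
{R.~Rouquier},
{\it $2$-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem[SV]{SV}
{T.~Suzuki} and {M.~Vazirani},
{\it Tableaux on periodic skew diagrams and irreducible representations of
the double affine Hecke algebra of type $A$}, IMRN (2005), no.~27, 1621--1656.

\end{thebibliography}
\end{document}
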